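\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\LOP}{\Lambda_{\oplus}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\SI}{\mathcal{S}_{\I}}
\newcommand{\SC}{\mathcal{S}_{\C}}
\newcommand{\BI}{\mathcal{B}_{\I}}
\newcommand{\BC}{\mathcal{B}_{\C}}
\newcommand{\supp}[1]{\mathsf{S}(#1)}
\newcommand{\mass}[1]{({\textstyle\sum}#1)}
\newcommand{\rl}[1]{\mathsf{#1}}

\title{Probabilistic Big-Step and Small-Step Semantics\\
Agree by Subject Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

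\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Dal Lago and Zorzi's theorem that small-step and big-step semantics of the probabilistic lambda calculus coincide. The inductive and the coinductive definitions are both covered, in call-by-value and in call-by-name. Only one translation is used, from big-step to small-step derivations, and it rests on a lemma about a single reduction step. Read inductively it yields one inequality, and read coinductively it yields the opposite one.
\end{abstract}

\section{Introduction}

A functional program that flips coins may have infinitely many results, and may fail to terminate with positive probability. Its meaning is therefore a distribution that, in general, no finite derivation can produce. For the lambda calculus with fair choice, Dal Lago and Zorzi~\cite{DZ} describe this distribution in four ways. The rules can be small-step ($\mathcal S$) or big-step ($\mathcal B$). They can be read inductively ($\I$), taking the \emph{supremum} of what is derivable, or coinductively ($\C$), taking the \emph{infimum}. Their main theorem is that the outcome is the same. They prove $\SI=\BC$ for call-by-value and call-by-name \cite[Theorems 2 and 4]{DZ}, and state the remaining equalities without proof.

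This paper proves all the equalities at once, through the cycle
\begin{equation}\label{eq:cycle}
\BI\;\le\;\SI\;\le\;\SC\;\le\;\BC\;\le\;\BI .
\end{equation}
The two inequalities that relate different styles, the first and the third, have a common cause: whatever the big-step rules derive, the small-step rules derive too. More derivable distributions mean a larger supremum and a smaller infimum. So a small-step computation never has to be turned into a big-step one. The proof is self-contained. The other topics of~\cite{DZ} (the divergence relation, CPS translations and expressive power) are not treated here.

\subsection{Related works}

The proofs we know compare the two styles in both directions. In~\cite{DZ} the work lies in two lemmas about small-step derivations of arbitrary length. One splits a derivation for an application or a choice into smaller derivations for its parts, which needs a further lemma on joins of derivations. The other assembles derivations for the parts into one for the whole. Borgstr\"om, Dal Lago, Gordon and Szymczak \cite[Theorem 2]{BDGS} allow continuous distributions and use step indices. They likewise show that the big-step application rule is both admissible and invertible in the small-step system. Goncharov, Partow and Tsampas \cite[Theorem 5.4]{GPT} prove a categorical equivalence theorem for $\omega$-continuous monads, by two inequalities between least fixed points. These last two theorems reach other languages, but concern the inductive semantics only. The proof below neither splits nor assembles small-step derivations.

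Its ingredients have precedents. For the deterministic calculus, Leroy and Grall \cite[Section 7]{LG} show that coinductive evaluation is preserved by a reduction step, hence implies coinductive reduction, and that the converse fails. Subject reduction with a decreasing measure is the usual soundness argument for non-idempotent intersection types; see~\cite{dC} and, for probabilistic choice,~\cite{DFR}. Lemma~\ref{lem:limit} is Kleene iteration, as used for effectful big-step semantics in~\cite{DGL}. What is new, as far as we know, is that the easy inclusion, read in both ways, closes the cycle~\eqref{eq:cycle} and makes the converse direction unnecessary.

\subsection{Outline}

Section~\ref{sec:obs} shows why that converse is best avoided, and Section~\ref{sec:syntax} fixes notation. Section~\ref{sec:cbv} recalls the call-by-value semantics and proves the theorem; the proof occupies Section~\ref{sec:proof}. Section~\ref{sec:cbn} gives the changes needed for call-by-name.

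\section{Two Motivating Examples}\label{sec:obs}

The two styles do not derive the same judgments. Let $V$ and $W$ be distinct closed values, let $\Omega=(\lambda x.xx)(\lambda x.xx)$, and consider the call-by-value rules recalled in Section~\ref{sec:cbv}.

An inductive small-step derivation for $V\oplus W$ may follow one branch and abandon the other, giving probability $\frac12$ to $V$ and $0$ to $W$. A big-step derivation always gives $V$ and $W$ the same probability. Next, the term $(\lambda x.V)\Omega$ reduces to itself, so the coinductive small-step rules assign it every distribution. The big-step rules assign it only distributions concentrated on $V$. (This example adapts one from~\cite{LG}.)

A translation from small-step to big-step derivations must therefore change the distribution, and keep track of how it changes. In the other direction the distribution can be kept exactly.

\section{Syntax and Preliminaries}\label{sec:syntax}

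The terms of $\LOP$~\cite{dLP} are given, up to renaming of bound variables, by
\[
M,N,L,P\;::=\;x\;\mid\;\lambda x.M\;\mid\;MN\;\mid\;M\oplus N .
\]
Variables and abstractions are \emph{values}, written $V,W$. Closed terms are \emph{programs}. We write $P\{N/x\}$ for the substitution of $N$ for $x$ in $P$.

\subsection{Distributions}

A \emph{distribution} is a function $\D$ from values to $[0,1]$ whose total mass $\sum\D$ is at most $1$. Its support is $\supp\D$. The zero distribution is $\emptyset$, and $\{V^1\}$ gives mass $1$ to $V$. Order, sums, suprema and infima are pointwise. We do not assume that the suprema below have mass at most $1$; this will come out of the proof.

\subsection{Induction and Coinduction}

A \emph{derivation} is a possibly infinite tree of rule instances. The inductive interpretation of a set of rules consists of the conclusions of its well-founded derivations, and the coinductive interpretation of the conclusions of all its derivations. These are the usual least and greatest fixed points \cite[Theorem 1]{LG}. A set of judgments is \emph{consistent} if each member is the conclusion of a rule instance whose premises are all members. By unfolding these instances, every member of a consistent set has a derivation.

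\section{Call-by-Value}\label{sec:cbv}

The definitions in this section are those of~\cite{DZ}.

\begin{definition}[Reduction]
The relation $\mapsto$ from terms to sequences of terms is generated by
\[
(\lambda x.P)V\mapsto P\{V/x\}
\qquad\quad
V\oplus W\mapsto V,W
\qquad\quad
\frac{L\mapsto L_1,\dots,L_n}{K[L]\mapsto K[L_1],\dots,K[L_n]}
\]
where the \emph{frame} $K$ is one of $[\cdot]N$, $V[\cdot]$, $[\cdot]\oplus N$ and $V\oplus[\cdot]$.
\end{definition}

\begin{fact}\label{fact:det}
Values do not reduce. A program that is not a value reduces to exactly one sequence, and this sequence consists of programs.
\end{fact}
\begin{proof}
No rule has a value on its left. For the rest, use structural induction. If some operand of the application or choice is not a value, the leftmost such operand determines the only frame that applies. Otherwise exactly one axiom applies, because closed values are abstractions.
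\end{proof}

\subsection{Small-Step and Big-Step Semantics}

The small-step rules are
\[
\frac{}{M\Rightarrow\emptyset}\,\rl{se}
\qquad\quad
\frac{}{V\Rightarrow\{V^1\}}\,\rl{sv}
\qquad\quad
\frac{M\mapsto N_1,\dots,N_n\qquad \{N_i\Rightarrow\D_i\}_{1\le i\le n}}
     {M\Rightarrow\sum_i\frac1n\D_i}\,\rl{sm}
\]
and the big-step rules are
\[
\frac{}{M\Downarrow\emptyset}\,\rl{be}
\qquad\quad
\frac{}{V\Downarrow\{V^1\}}\,\rl{bv}
\qquad\quad
\frac{M\Downarrow\D\qquad N\Downarrow\E}
     {M\oplus N\Downarrow\frac12\mass\E\,\D+\frac12\mass\D\,\E}\,\rl{bs}
\]
\[
\frac{M\Downarrow\D\qquad N\Downarrow\E\qquad
      \{P\{V/x\}\Downarrow\F_{P,V}\}_{\lambda x.P\in\supp\D,\;V\in\supp\E}}
     {MN\Downarrow\sum_{\lambda x.P\in\supp\D,\;V\in\supp\E}
      \D(\lambda x.P)\,\E(V)\,\F_{P,V}}\,\rl{ba}
\]
In either style, an \emph{$\I$-derivation} is a well-founded derivation. A \emph{$\C$-derivation} is any derivation, well-founded or not, that uses neither $\rl{se}$ nor $\rl{be}$. For $\X\in\{\I,\C\}$, we write $M\Rightarrow_\X\D$ or $M\Downarrow_\X\D$ when the judgment has an $\X$-derivation. By induction, every $\I$-derivation is finite and derives a distribution of finite support. Its \emph{size} is its number of rule instances.

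\begin{definition}[The Four Semantics]\label{def:four}
For a program $M$,
\[
\SI(M)=\sup_{M\Rightarrow_\I\D}\D,\qquad
\SC(M)=\inf_{M\Rightarrow_\C\D}\D,\qquad
\BI(M)=\sup_{M\Downarrow_\I\D}\D,\qquad
\BC(M)=\inf_{M\Downarrow_\C\D}\D .
\]
\end{definition}

\subsection{Relating the Four Definitions}\label{sec:proof}

We first show that big-step judgments are small-step judgments, which gives the first and third inequalities of~\eqref{eq:cycle}. The other two inequalities each stay within one style.

\subsubsection{Big-Step is in Small-Step}

Call the first two premises of $\rl{ba}$ and of $\rl{bs}$ the \emph{operand premises}. The hole of a frame always sits at the term of an operand premise. Fix an instance of one of these rules, and one of its operand premises $L\Downarrow\E$. Collecting terms in the conclusion, we see that its distribution is \emph{linear} in $\E$: it equals
\begin{equation}\label{eq:lin}
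\sum_{V\in\supp\E}\E(V)\,\G_V,
\end{equation}
where the $\G_V$ are determined by the other premises. For example, in $\rl{bs}$ with other premise $N\Downarrow\F$, we have $\G_V=\frac12\mass\F\{V^1\}+\frac12\F$.

\begin{lemma}[Subject Reduction]\label{lem:sr}
Let $M\mapsto N_1,\dots,N_n$, and let $\pi$ be an $\X$-derivation of $M\Downarrow\D$, where $\D\neq\emptyset$ if $\X=\I$. Then there are $\X$-derivations $\pi_i$ of judgments $N_i\Downarrow\D_i$ such that $\D=\sum_i\frac1n\D_i$. If $\X=\I$, each $\pi_i$ is strictly smaller than $\pi$.
\end{lemma}
\begin{proof}
Since $M$ is not a value and the hypothesis on $\pi$ excludes $\rl{be}$, the last rule of $\pi$ is $\rl{ba}$ or $\rl{bs}$. If $\X=\I$, then by~\eqref{eq:lin} no operand premise carries $\emptyset$. So, for both values of $\X$, the derivations of the operand premises again satisfy the hypothesis on $\pi$. In particular, an operand premise about a value $V$ must be $V\Downarrow\{V^1\}$. We proceed by induction on the proof of $M\mapsto N_1,\dots,N_n$.
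\begin{itemize}
\item If $M=(\lambda x.P)V$, both operand premises carry point masses. There is thus a single further premise, and it is $P\{V/x\}\Downarrow\D$. Take its derivation as $\pi_1$.
\item If $M=V\oplus W$, the premises are $V\Downarrow\{V^1\}$ and $W\Downarrow\{W^1\}$, and $\D$ is the average of these two distributions. Take their derivations as $\pi_1$ and $\pi_2$.
\item If $M=K[L]$ and $N_i=K[L_i]$ with $L\mapsto L_1,\dots,L_n$, let $\rho$ be the derivation of the operand premise $L\Downarrow\E$. The induction hypothesis gives $\X$-derivations $\rho_i$ of $L_i\Downarrow\E_i$ with $\E=\sum_i\frac1n\E_i$, so that $\supp{\E_i}\subseteq\supp\E$. In $\pi$, replace $\rho$ by $\rho_i$, and drop the premises of the last rule that were indexed by a value in $\supp\E\setminus\supp{\E_i}$. The result is an $\X$-derivation $\pi_i$ of $K[L_i]\Downarrow\D_i$, where $\D_i=\sum_V\E_i(V)\,\G_V$ with the same $\G_V$ as in~\eqref{eq:lin}. Hence $\D=\sum_i\frac1n\D_i$. If $\X=\I$, then $\rho_i$ is smaller than $\rho$, so $\pi_i$ is smaller than $\pi$.\qedhere
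\end{itemize}
\end{proof}

\begin{proposition}\label{prop:incl}
If $M$ is a program, $\X\in\{\I,\C\}$ and $M\Downarrow_\X\D$, then $M\Rightarrow_\X\D$.
\end{proposition}
\begin{proof}
If $\X=\I$ and $\D=\emptyset$, use $\rl{se}$. Otherwise there are two cases. If $M$ is a value, then $\D=\{M^1\}$ and $M\Rightarrow\D$ is an instance of $\rl{sv}$. If it is not, Fact~\ref{fact:det} and Lemma~\ref{lem:sr} show that $M\Rightarrow\D$ follows by $\rl{sm}$ from judgments $N_i\Rightarrow\D_i$, where each $N_i$ is a program and $N_i\Downarrow_\X\D_i$.

For $\X=\C$, this says that the set $\{M\Rightarrow\D\mid M\text{ a program},\ M\Downarrow_\C\D\}$ is consistent for $\rl{sv}$ and $\rl{sm}$. For $\X=\I$, the derivations of $N_i\Downarrow\D_i$ are smaller than that of $M\Downarrow\D$, and the claim follows by induction on size.
\end{proof}

\subsubsection{Closing the Cycle}

\begin{lemma}\label{lem:dom}
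If $M$ is a program, $M\Rightarrow_\I\D$ and $M\Rightarrow_\C\E$, then $\D\le\E$.
\end{lemma}
\begin{proof}
By induction on the first derivation. If it is $\rl{se}$, there is nothing to prove. Otherwise, by Fact~\ref{fact:det}, either both derivations are $\rl{sv}$ and $\D=\E$, or both end in $\rl{sm}$ with the same reducts. In the latter case, average the induction hypotheses.
\end{proof}

\begin{lemma}\label{lem:limit}
For every term $M$ there are distributions $f_0(M)\le f_1(M)\le\cdots$, whose supremum is a distribution $f(M)$, such that $M\Downarrow_\I f_k(M)$ for all $k$, and $M\Downarrow_\C f(M)$.
\end{lemma}
\begin{proof}
Given a map $g$ from terms to distributions, define another such map $Tg$ by
\begin{align*}
Tg(V)&=\{V^1\},\\
Tg(MN)&=\textstyle\sum_{\lambda x.P,\,V}\;g(M)(\lambda x.P)\cdot g(N)(V)\cdot g(P\{V/x\}),\\
Tg(M\oplus N)&=\tfrac12\mass{g(N)}\,g(M)+\tfrac12\mass{g(M)}\,g(N).
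\end{align*}
Thus $M\Downarrow Tg(M)$ follows by $\rl{bv}$, $\rl{ba}$ or $\rl{bs}$ from premises of the form $L\Downarrow g(L)$. Each number $Tg(M)(W)$ is a countable sum, with fixed nonnegative coefficients, of finite products of numbers $g(L)(V)$. So $T$ is monotone and, by monotone convergence, preserves suprema of increasing sequences.

Let $f_0(M)=\emptyset$ and $f_{k+1}=Tf_k$. This sequence increases, its supremum $f$ again maps terms to distributions, and $f=Tf$. Induction on $k$, starting from $\rl{be}$, gives $M\Downarrow_\I f_k(M)$. The equation $f=Tf$ shows that the set of all judgments $M\Downarrow f(M)$ is consistent for $\rl{bv}$, $\rl{ba}$ and $\rl{bs}$.
\end{proof}

\begin{theorem}\label{thm:cbv}
In call-by-value, $\SI(M)=\SC(M)=\BI(M)=\BC(M)$ for every program $M$, and the common value is a distribution.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:limit} and Proposition~\ref{prop:incl} show that none of the four sets in Definition~\ref{def:four} is empty. We have
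\[
f(M)\;\le\;\BI(M)\;\le\;\SI(M)\;\le\;\SC(M)\;\le\;\BC(M)\;\le\;f(M).
\]
The first and last inequalities are Lemma~\ref{lem:limit}, and the middle one is Lemma~\ref{lem:dom}. The second is Proposition~\ref{prop:incl} for $\X=\I$, since a larger set has a larger supremum. The fourth is Proposition~\ref{prop:incl} for $\X=\C$, since a larger set has a smaller infimum.
\end{proof}

\section{Call-by-Name}\label{sec:cbn}

Call-by-name reduction has the single frame $[\cdot]N$ and the axioms
\[
(\lambda x.P)N\mapsto P\{N/x\}\qquad\qquad M\oplus N\mapsto M,N .
\]
The small-step rules, the rules $\rl{be}$ and $\rl{bv}$, and Definition~\ref{def:four} are as before. The other two big-step rules become
\[
\frac{M\Downarrow\D\qquad\{P\{N/x\}\Downarrow\F_P\}_{\lambda x.P\in\supp\D}}
     {MN\Downarrow\sum_{\lambda x.P\in\supp\D}\D(\lambda x.P)\,\F_P}\,\rl{ba}
\qquad\qquad
\frac{M\Downarrow\D\qquad N\Downarrow\E}
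     {M\oplus N\Downarrow\frac12\D+\frac12\E}\,\rl{bs}
\]

\begin{theorem}\label{thm:cbn}
In call-by-name, $\SI(M)=\SC(M)=\BI(M)=\BC(M)$ for every program $M$, and the common value is a distribution.
\end{theorem}
\begin{proof}
The proof of Theorem~\ref{thm:cbv} depends on the strategy in three places.
\begin{itemize}
\item \emph{Fact~\ref{fact:det}.} A choice reduces only by its axiom. A closed application reduces only by its axiom if its left operand is a value, and only through the frame otherwise.
\item \emph{Lemma~\ref{lem:sr}.} The only operand premise is now the first premise of $\rl{ba}$. It satisfies~\eqref{eq:lin} with $\G_{\lambda x.P}=\F_P$ and $\G_x=\emptyset$. For $(\lambda x.P)N$, this premise carries a point mass, so the one further premise is $P\{N/x\}\Downarrow\D$. For a choice, the two premises are about the two reducts, and the conclusion is their average. The frame case is unchanged, because the step leaves the argument $N$ untouched.
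\item \emph{Lemma~\ref{lem:limit}.} Put $Tg(MN)=\sum_{\lambda x.P}g(M)(\lambda x.P)\cdot g(P\{N/x\})$ and $Tg(M\oplus N)=\frac12g(M)+\frac12g(N)$. These clauses mirror the new rules and are again nonnegative sums of products.
\end{itemize}
Proposition~\ref{prop:incl}, Lemma~\ref{lem:dom} and the final chain of inequalities then hold word for word.
\end{proof}

\section{Conclusions}

The coinductive semantics, which looks like an extra burden, is what makes the proof short: it supplies the inequality that would otherwise need a translation from small steps to big steps. The proof also identifies the common semantics as $f$. Hence both infima are attained, and the semantics satisfies the compositional equations $f=Tf$. In~\cite{DZ} these equations are a step towards the theorem, obtained from the splitting and assembling lemmas. Here they are a by-product.

\end{document}
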